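\documentclass[letterpaper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\MPC}{\ensuremath{\mathsf{MPC}}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\res}{rdeg}
\setlist[enumerate]{label=(\arabic*),itemsep=0pt,topsep=4pt}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{claim}[lemma]{Claim}
\theoremstyle{definition}
\newtheorem{algo}{Algorithm}

\title{A Short Proof for Massively Parallel Maximal Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Behnezhad, Hajiaghayi, and Harris proved that a maximal matching can be found in $O(\log\log\Delta)$ rounds of the \emph{Massively Parallel Computations} (\MPC) model with $O(n)$ space per machine, and in $O(\log\frac1\delta)$ rounds with $O(n^{1+\delta})$ space. Their analysis rests on the query complexity of random greedy matching.

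We give a short proof of their theorem, including its $O(m)$ total space and exponentially small failure probability. Split the vertices at random into $\lceil\sqrt\Delta\rceil$ parts and match greedily within each part, in any fixed order. We show that only $O(n\Delta^{3/4})$ edges survive. The argument uses no random edge order and no query process. It needs just one fact about the greedy rule beyond maximality: inserting a vertex changes the set of unmatched vertices by exactly one element.
\end{abstract}

\section{Introduction}

In the \MPC{} model \cite{KSV}, a large input is spread over machines with limited memory, and the cost of an algorithm is its number of communication rounds. Maximal matching is a basic test problem for this model. It also yields approximations for maximum matching and minimum vertex cover.

\paragraph{Known bounds.}
Classical parallel algorithms \cite{II,Luby} take $O(\log n)$ rounds. The filtering method of Lattanzi et al.~\cite{LMSV} takes $O(1/\delta)$ rounds with $O(n^{1+\delta})$ space per machine. For linear space, Czumaj et al.~\cite{CLMMOS} used random vertex partitions to find an \emph{approximate} matching in $O((\log\log n)^2)$ rounds, later improved to $O(\log\log n)$ \cite{ABBMS,GGKMR}. They also suggested that greedy matching on the induced subgraphs might suffice.

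Behnezhad, Hajiaghayi, and Harris \cite{BHH} analyzed a variant of that suggestion and obtained a \emph{maximal} matching in $O(\log\log\Delta)$ rounds. Their variant combines the vertex partition with edge sampling and a random edge order. Their proof builds recursive query oracles and bounds their cost by a theorem of Yoshida, Yamamoto, and Ito \cite{YYI}. Dalirrooyfard, Makarychev, and Mitrovi\'c \cite{DMM} recently simplified the proof of that theorem. The simplest earlier proof that we know of is therefore \cite{BHH} combined with \cite{DMM}.

\paragraph{Our contribution.}
We show that the whole query analysis can be replaced by exchanging two sums (Claim~\ref{cl:variance}). The partition step then needs neither edge sampling nor a random order. We also obtain the exponentially small failure probability by one argument for all degrees, where \cite{BHH} separates large from small $\Delta$ and uses parallel repetition. The only results we quote without proof are the Chernoff, Efron--Stein, and bounded differences inequalities.

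\subsection{Main Results}

\begin{theorem}[main result]\label{thm:main}
Let $G$ have $n$ vertices, $m$ edges, and maximum degree $\Delta$. A randomized \MPC{} algorithm finds a maximal matching of $G$
\begin{enumerate}
\item in $O(\log\log\frac mn)\le O(\log\log\Delta)$ rounds with $O(n)$ space per machine, or
\item for any $\delta\in(0,1)$, in $O(\log\frac1\delta)$ rounds with $O(n^{1+\delta})$ space per machine.
\end{enumerate}
The total space is $O(m)$. With probability $1-e^{-\Omega(\sqrt n)}$, the output is correct and all these bounds hold.
\end{theorem}

As usual, a round bound means $O(1)$ when the argument of its logarithm is small. Theorem~\ref{thm:main} contains Theorem~1 of \cite{BHH}, whose failure probability is $e^{-n^{\Omega(1)}}$. The bound in terms of the average degree is a by-product of our induction, and bounds of this form have appeared before (see \cite{GGM}).

\paragraph{Other implications.}
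The matched vertices form a $2$-approximate vertex cover, and the other black-box applications of the theorem listed in \cite{BHH} apply as before. We do not treat the separate result of \cite{BHH} on mildly sublinear space.

\subsection{High Level Technical Overview}

\paragraph{The algorithm.}
Each phase reduces the number of edges from $nd$ to $O(nd^{6/7})$. Few vertices have degree above $d^{8/7}$, and one filtering step removes most of their edges. On the rest of the graph, whose degrees are at most $D\le d^{8/7}$, we split the vertices at random into $k=\lceil\sqrt D\rceil$ parts and match greedily within each part.

\paragraph{The analysis outline.}
Let $Z_v$ count the unmatched neighbors of $v$ in one part, and let $\sigma_v$ be its standard deviation. If $v$ stays unmatched, it has no unmatched neighbor in its own part. All parts have the same distribution, so either this event is rare or $v$ has few unmatched neighbors anywhere. In both cases the expected residual degree of $v$ is at most $2k\sigma_v$. It remains to bound $\sum_v\sigma_v^2$.

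\paragraph{How greedy maximal matching helps.}
The Efron--Stein inequality bounds $\sigma_v^2$ through the vertices $w$ whose insertion changes $Z_v$. For a given $v$ these are hard to count, and this is the purpose of the oracles in \cite{BHH}. We instead fix $w$ and count the vertices $v$. Inserting $w$ changes the unmatched set by a single vertex $x$, so $Z_v$ changes only for the at most $D$ neighbors of $x$.

\paragraph{Sources of the ideas.}
The comparison of parts by symmetry, the use of the Efron--Stein and bounded differences inequalities, and the two properties of greedy matching in Section~\ref{sec:greedy} all come from \cite{BHH}, up to their exact form. Filtering is due to \cite{LMSV}. Our bound on the size of a part is an instance of the moment argument of \cite{JOR,JR}. Stability under a single change has also been used recently to bound total variances or covariances in other matching problems \cite{Beh,HMY,YY}. What we add is the observation that such a summed bound is all that Theorem~\ref{thm:main} needs, and the simpler algorithm and proof that follow from it.

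\section{Preliminaries}

\subsection{Notation}
Graphs are simple and have vertex set $V=[n]=\{1,\dots,n\}$. We write $N(v)$ for the set of neighbors of $v$, and $G[S]$ for the subgraph induced by $S$. The \emph{residual graph} of a matching $M$ keeps all $n$ vertices, and keeps the edges whose endpoints are both unmatched. The degree of $v$ in this graph is $\res_M(v)$.

\subsection{The \MPC{} Model}\label{sec:mpc}
The edges are initially distributed arbitrarily among the machines. Space is measured in words of $O(\log n)$ bits. In each round a machine computes locally and then exchanges messages, sending and receiving no more words than it can store.

We use one communication primitive, \emph{vector summation}. Suppose that each of $K=O(n)$ machines with $O(n)$ space holds a vector of $n$ words. Then all machines can learn the sum in two rounds. Cut the coordinates into $K$ blocks of length at most $\lceil n/K\rceil$. Machine $j$ collects block $j$ of every vector, adds these blocks, and sends the result to everyone. In each round a machine sends and receives at most $K\lceil n/K\rceil\le n+K$ words. Broadcasting a vector is the special case in which all other vectors are zero.

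\subsection{Concentration inequalities}
For a binomial variable $X$ we use the Chernoff bounds $\Pr(X\le \E[X]/2)\le e^{-\E[X]/8}$ and, when $\E[X]\le a$, $\Pr(X\ge 2a)\le e^{-a/3}$. We also need the following two standard results.

\begin{proposition}[Efron--Stein inequality \cite{Steele}]\label{prop:es}
Let $S$ contain each element of $V$ independently with probability $p$. For every $f:2^V\to\mathbb R$,
\[
\var f(S)\le p(1-p)\sum_{w\in V}\E\Big[\big(f(S\cup\{w\})-f(S\setminus\{w\})\big)^2\Big].
\]
\end{proposition}

\begin{proposition}[Bounded differences inequality \cite{McD}]\label{prop:bd}
Let $Y$ be a function of $n$ independent random variables such that changing any one of them changes $Y$ by at most $\lambda$. Then $\Pr(Y\ge\E[Y]+t)\le \exp(-2t^2/(n\lambda^2))$ for all $t\ge0$.
\end{proposition}

\subsection{Sequential Greedy Maximal Matching}\label{sec:greedy}
Fix an order on all pairs of vertices, say the lexicographic one. The \emph{greedy matching} of a graph is built by scanning its edges in this order and taking each edge whose endpoints are both still unmatched.

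For a graph $G$ and a set $S\subseteq V$, let $U(S)$ be the set of vertices of $S$ left unmatched by the greedy matching of $G[S]$. This set is independent in $G$. The next two lemmas have short proofs, given in Appendix~\ref{app:greedy}.

\begin{lemma}\label{lem:one}
If $w\notin S$, then $U(S)$ and $U(S\cup\{w\})$ differ in exactly one vertex.
\end{lemma}

\begin{lemma}\label{lem:filter}
Suppose a graph has a vertex cover of size at most $h$. Sample its edges independently with probability $p>0$, and let $M$ be the greedy matching of the sample. With probability at least $1-e^{-h/4}$, at most $2h/p$ edges of the graph have both endpoints unmatched by $M$.
\end{lemma}

\section{Roadmap}

If the input fits on one machine, we solve the problem there in $O(m)$ space. So assume $m\ge n$. We work with $K$ machines of $O(n)$ space each, where $m/n\le K=O(m/n)$. Their total space is $O(m)$, and $K=O(n)$. One phase of the algorithm is described by the following lemma.

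\begin{lemma}[edge reduction]\label{lem:phase}
Suppose these machines store a graph with $nd$ edges, where $1\le d\le m/n$. In $O(1)$ rounds, with probability $1-e^{-\Omega(\sqrt n)}$, they can compute a matching and its residual graph, and this graph has at most $7nd^{6/7}$ edges.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Lemma~\ref{lem:phase}]
In each phase we apply the lemma, add its matching to the output, and continue with the residual graph. Write the current number of edges as $7^7nx$. A successful phase replaces $x$ by at most $x^{6/7}$, so after $r$ phases
\[
x\le (m/n)^{(6/7)^r}.
\]
For part (1), stop once $x\le2$, which takes $O(\log\log\frac mn)$ phases. For part (2), stop once $x\le 2n^\delta$, which takes $O(\log\frac1\delta)$ phases because $m/n\le n$. In part (2) each actual machine simulates $\Theta(n^\delta)$ of our $K$ machines, so the total space is still $O(m)$.

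The remaining edges now fit on one machine, and we add a maximal matching of them to the output. Every edge of $G$ then has a matched endpoint. There are $O(\log\log n)$ phases in either case, so a union bound gives failure probability $e^{-\Omega(\sqrt n)}$.
\end{proof}

The main step of a phase is the following procedure.

\begin{algo}\label{alg:partition}
The input is a graph $G$ and an upper bound $D\in[1,n]$ on its degrees.
\begin{enumerate}
\item Let $k=\lceil\sqrt D\rceil$. Place each vertex in one of $V_1,\dots,V_k$, uniformly and independently.
\item Machine $i$ collects $G[V_i]$ and computes its greedy matching.
\item Return the union $M$ of these $k$ matchings.
\end{enumerate}
\end{algo}

The set of vertices left unmatched by $M$ is $U^*=U(V_1)\cup\dots\cup U(V_k)$. Let $R$ be the number of edges of $G[U^*]$, that is, the number of residual edges.

\begin{lemma}\label{lem:partition}
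Algorithm~\ref{alg:partition} satisfies the following.
\begin{enumerate}
\item With probability at least $1-n2^{-\lfloor\sqrt n\rfloor}$, every $G[V_i]$ has at most $10n$ edges.
\item With probability at least $1-e^{-\sqrt n/2}$, we have $R\le\E[R]+nD^{3/4}$.
\item $\E[R]\le n\sqrt{kD}\le 2nD^{3/4}$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of parts 1 and 2]
Let $X$ be the number of edges of $G[V_i]$, and let $t=\lfloor\sqrt n\rfloor$. For any set $W$ of at most $2t$ vertices, counting separately the edges with two, one, and no endpoints in $W$ gives
\[
\E[X\mid W\subseteq V_i]\le 2t^2+\frac{2tD}{k}+\frac{nD}{2k^2}\le 5n .
\]
Here we used $D/k\le\sqrt n$ and $D\le k^2$. For $0\le j<t$, expand $X^j$ as a sum over $j$-tuples of edges, and let $W$ be the set of endpoints of a tuple. The bound above gives $\E[X^{j+1}]\le 5n\,\E[X^j]$. Hence $\E[X^t]\le(5n)^t$, and Markov's inequality yields $\Pr(X>10n)\le2^{-t}$. Part 1 follows by a union bound over the $k\le n$ parts.

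Moving one vertex to another part changes $U^*$ in at most two vertices, by Lemma~\ref{lem:one}. It therefore changes $R$ by at most $2D$. By Proposition~\ref{prop:bd}, part 2 fails with probability at most
\[
\exp\Big(-\frac{2n^2D^{3/2}}{4nD^2}\Big)=\exp\Big(-\frac{n}{2\sqrt D}\Big)\le e^{-\sqrt n/2}.\qedhere
\]
\end{proof}

We prove part 3 in Section~\ref{sec:core} and deduce Lemma~\ref{lem:phase} in Section~\ref{sec:together}.

\section{Proof of Lemma~\ref{lem:partition} Part 3}\label{sec:core}

Let $S$ contain each vertex independently with probability $1/k$, so that every $V_i$ is distributed as $S$. For each $v\in V$, whether or not it lies in $S$, define
\[
Z_v(S)=|N(v)\cap U(S)|,\qquad \mu_v=\E[Z_v(S)],\qquad \sigma_v^2=\var Z_v(S).
\]

\begin{claim}\label{cl:degree}
Every vertex $v$ satisfies $\E[\res_M(v)]\le 2k\sigma_v$.
\end{claim}

\begin{proof}
The part containing $v$ is distributed as $S\cup\{v\}$, so $\Pr(v\in U^*)=\Pr(v\in U(S\cup\{v\}))$.

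Suppose that $v\in U(S\cup\{v\})$. Then $U(S)\subseteq U(S\cup\{v\})$. This is trivial if $v\in S$, and otherwise Lemma~\ref{lem:one} shows that $v$ is the only vertex in which the two sets differ. Since $U(S\cup\{v\})$ is an independent set containing $v$, we get $Z_v(S)=0$. Consequently
\[
\mu_v\Pr(v\in U^*)\le\mu_v\Pr(Z_v(S)=0)\le\E\,|Z_v(S)-\mu_v|\le\sigma_v .
\]
Now
\[
\res_M(v)=\mathbf 1[v\in U^*]\sum_{i=1}^kZ_v(V_i)\le k\mu_v\mathbf 1[v\in U^*]+\sum_{i=1}^k|Z_v(V_i)-\mu_v| ,
\]
and each of the two terms on the right has expectation at most $k\sigma_v$.
\end{proof}

\subsection{Analysis of the Variance}

\begin{claim}\label{cl:variance}
We have $\sum_{v\in V}\sigma_v^2\le nD/k$.
\end{claim}

\begin{proof}
Apply Proposition~\ref{prop:es} to each $Z_v$, add the results, and exchange the sums:
\[
\sum_{v\in V}\sigma_v^2\le\frac1k\sum_{w\in V}\E\Big[\sum_{v\in V}\big(Z_v(S\cup\{w\})-Z_v(S\setminus\{w\})\big)^2\Big].
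\]
Fix $S$ and $w$. By Lemma~\ref{lem:one}, the sets $U(S\cup\{w\})$ and $U(S\setminus\{w\})$ differ in a single vertex $x$. The term of $v$ is $1$ if $v\in N(x)$ and $0$ otherwise. So the inner sum equals $|N(x)|\le D$.
\end{proof}

The two claims and the Cauchy--Schwarz inequality give
\[
\E[R]=\frac12\sum_{v\in V}\E[\res_M(v)]\le k\sum_{v\in V}\sigma_v\le k\sqrt{n\cdot\frac{nD}{k}}=n\sqrt{kD}.
\]
Since $k\le2\sqrt D$, this proves part 3 of Lemma~\ref{lem:partition}.

\section{Putting Everything Together}\label{sec:together}

Algorithm~\ref{alg:partition} needs a bound on the maximum degree, while Lemma~\ref{lem:phase} bounds only the number of edges. We bridge the gap by treating the vertices of high degree first.

\begin{algo}\label{alg:phase}
The input is a graph with $nd$ edges, where $1\le d\le m/n$.
\begin{enumerate}
\item Let $H$ be the set of vertices of degree greater than $d^{8/7}$.
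\item Sample each edge touching $H$ independently with probability $1/d$. Machine 1 collects the sample and computes its greedy matching $M'$.
\item Let $G'$ consist of the edges that touch neither $H$ nor a vertex matched by $M'$. Run Algorithm~\ref{alg:partition} on $G'$ with $D=\min\{d^{8/7},n\}$, obtaining $M$.
\item Return the matching $M'\cup M$.
\end{enumerate}
\end{algo}

\begin{proof}[Proof of Lemma~\ref{lem:phase}]
\emph{Residual edges.}
The degrees sum to $2nd$, so $|H|\le h:=2nd^{-1/7}$. Apply Lemma~\ref{lem:filter} to the graph of edges touching $H$. Except with probability $e^{-h/4}$, at most $2hd=4nd^{6/7}$ of these edges survive $M'$. Every other residual edge lies in $G'$ and survives $M$. Condition on $M'$ and apply parts 2 and 3 of Lemma~\ref{lem:partition}. Except with probability $e^{-\sqrt n/2}$, there are at most $3nD^{3/4}\le3nd^{6/7}$ such edges. The total is at most $7nd^{6/7}$.

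\emph{Space.}
The sample in step (2) has expected size at most $n$, so it has at most $2n$ edges except with probability $e^{-n/3}$. Step (3) uses $k\le\lceil d\rceil\le K$ machines. By part 1 of Lemma~\ref{lem:partition}, each receives at most $10n$ edges except with probability $n2^{-\lfloor\sqrt n\rfloor}$.

\emph{Rounds.}
Vector summation (Section~\ref{sec:mpc}) gives every machine the vertex degrees, and hence $d$ and $H$. It also broadcasts the partition, which machine 1 draws, and announces the matched vertices after steps (2) and (3). In each of these two steps, a machine can thus decide locally where to send its edges, and it sends at most one copy of each. At the end it deletes its stored edges that have a matched endpoint. All of this takes $O(1)$ rounds.

Finally, $h\ge2n^{6/7}$ because $d\le n$, so the four failure probabilities sum to $e^{-\Omega(\sqrt n)}$.
\end{proof}

\appendix

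\section{Useful Properties of Sequential Greedy Maximal Matching}\label{app:greedy}

\begin{proof}[Proof of Lemma~\ref{lem:one}]
To compute $U(S)$, start with the set $S$, scan all edges of $G$ in order, and delete both endpoints of an edge whenever both are in the current set. Run this process from $S$ and from $S\cup\{w\}$ side by side. We claim that the two current sets always differ in exactly one vertex, as they do initially.

Suppose they are $F$ and $F\cup\{x\}$, in either order, with $x\notin F$. An edge inside $F$ removes the same two vertices from both sets. An edge $\{x,y\}$ with $y\in F$ turns them into $F$ and $F\setminus\{y\}$. Any other edge changes neither set.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:filter}]
Scan all edges in order, and toss the sampling coin of an edge only if both its endpoints are unmatched when it is reached. This produces the same distribution of $M$, and we may read the tosses from an infinite sequence of independent coins. Each success matches a new vertex of the cover, so there are at most $h$ successes. Each surviving edge had its coin tossed.

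If more than $2h/p$ edges survive, then the first $\lceil2h/p\rceil$ coins contain at most $h$ successes. Their expected number of successes is at least $2h$, so by the Chernoff bound this has probability at most $e^{-h/4}$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{ABBMS} S.~Assadi, M.~Bateni, A.~Bernstein, V.~Mirrokni, and C.~Stein. Coresets meet EDCS: Algorithms for matching and vertex cover on massive graphs. In \emph{SODA}, 2019.

\bibitem{Beh} S.~Behnezhad. Stochastic matching with polynomial degree. arXiv:2611.03367, 2026.

\bibitem{BHH} S.~Behnezhad, M.~Hajiaghayi, and D.~G. Harris. Exponentially faster massively parallel maximal matching. In \emph{FOCS}, 2019. Full version: arXiv:1901.03744.

\bibitem{CLMMOS} A.~Czumaj, J.~{\L}\k{a}cki, A.~M\k{a}dry, S.~Mitrovi\'c, K.~Onak, and P.~Sankowski. Round compression for parallel matching algorithms. In \emph{STOC}, 2018.

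\bibitem{DMM} M.~Dalirrooyfard, K.~Makarychev, and S.~Mitrovi\'c. A simple average-case analysis of recursive randomized greedy MIS. arXiv:2604.01462, 2026.

\bibitem{GGKMR} M.~Ghaffari, T.~Gouleakis, C.~Konrad, S.~Mitrovi\'c, and R.~Rubinfeld. Improved massively parallel computation algorithms for MIS, matching, and vertex cover. In \emph{PODC}, 2018.

\bibitem{GGM} M.~Ghaffari, C.~Grunau, and S.~Mitrovi\'c. Massively parallel algorithms for $b$-matching. In \emph{SPAA}, 2022.

\bibitem{HMY} M.~Hajiaghayi, M.~Monemizadeh, and X.~Yang. The complexity of submodular matching in one-pass streams. arXiv:2611.35129, 2026.

\bibitem{II} A.~Israeli and A.~Itai. A fast and simple randomized parallel algorithm for maximal matching. \emph{Information Processing Letters}, 22, 1986.

\bibitem{JOR} S.~Janson, K.~Oleszkiewicz, and A.~Ruci\'nski. Upper tails for subgraph counts in random graphs. \emph{Israel Journal of Mathematics}, 142, 2004.

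\bibitem{JR} S.~Janson and A.~Ruci\'nski. Upper tails for counting objects in randomly induced subhypergraphs and rooted random graphs. \emph{Arkiv f\"or Matematik}, 49, 2011.

\bibitem{KSV} H.~Karloff, S.~Suri, and S.~Vassilvitskii. A model of computation for MapReduce. In \emph{SODA}, 2010.

\bibitem{LMSV} S.~Lattanzi, B.~Moseley, S.~Suri, and S.~Vassilvitskii. Filtering: A method for solving graph problems in MapReduce. In \emph{SPAA}, 2011.

\bibitem{Luby} M.~Luby. A simple parallel algorithm for the maximal independent set problem. In \emph{STOC}, 1985.

\bibitem{McD} C.~McDiarmid. On the method of bounded differences. In \emph{Surveys in Combinatorics}, 1989.

\bibitem{Steele} J.~M. Steele. An Efron--Stein inequality for nonsymmetric statistics. \emph{Annals of Statistics}, 14, 1986.

\bibitem{YY} M.~Yang and S.~H. Yu. Optimal analysis of Greedy for stochastic online Euclidean matching: Flat torus to the rescue. arXiv:2609.23947, 2026.

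\bibitem{YYI} Y.~Yoshida, M.~Yamamoto, and H.~Ito. An improved constant-time approximation algorithm for maximum matchings. In \emph{STOC}, 2009.

\end{thebibliography}

\end{document}
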